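\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\wB}{\mathbf{B}_{\lambda}}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\title[Bergman Projections with Flat Weights]{$L^p$ Regularity of Bergman Projections with Flat Non-Radial Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If an admissible weight on the unit disc vanishes to infinite order at one boundary point, then its Bergman projection can be bounded on $L^p$ only for $4/3<p<4$. This interval is optimal, even for weights that decay exponentially along the whole circle. If the weight is smooth up to the circle and vanishes there to infinite order, then only $p=2$ is possible.
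\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup and Problems}
By a \textit{weight} we mean a non-negative integrable function $\lambda$ on the unit disc $\D$. We write $L^p(\lambda)$ for the Lebesgue space of the measure $d\mu=\lambda\,dA$, $\|\cdot\|_p$ for its norm, and $L^p_a(\lambda)$ for its holomorphic elements. The weight is \textit{admissible} if the point evaluations on $L^2_a(\lambda)$ are locally uniformly bounded. Every positive continuous weight is admissible.

For an admissible weight, let $\wB$ be the orthogonal projection of $L^2(\lambda)$ onto $L^2_a(\lambda)$. Then $\wB f(z)=\langle f,K_z\rangle$, where $K_z$ is the reproducing kernel. We put $K(z)=K_z(z)$. Let $I_\lambda$ be the set of $p\in(1,\infty)$ for which $\wB$ is bounded on $L^p(\lambda)$. It is an interval that contains $2$ and is closed under conjugation of exponents.

\begin{definition}
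A weight $\lambda$ is flat at $\zeta\in\partial\D$ if $\mu(\D\cap D(\zeta,\rho))=O(\rho^n)$ as $\rho\to0$, for every $n$.
\end{definition}

In this case $(1-\bar\zeta z)^{-n}\in L^2_a(\lambda)$ for all $n$, and therefore
\begin{equation}\label{flat}
\lim_{r\to1}\frac{\log K(r\zeta)}{\log\frac1{1-r}}=\infty .
\end{equation}
We study the following question.

\begin{enumerate}
\item[] \textbf{Problem.} How large can $I_\lambda$ be when $\lambda$ is flat and no symmetry is assumed?
\end{enumerate}

\subsection{Background}
Dostani\'c \cite{D04} found the first radial weights with $I_\lambda=\{2\}$. The main theorem of Zeytuncu \cite{Z} gives this conclusion for all radial weights that are smooth on $[0,1]$, vanish to infinite order at $1$, and satisfy $(-1)^n\lambda^{(n)}\ge0$ near $1$ for each $n$. Further radial examples are in \cite{CP}, and analogues on Reinhardt domains are in \cite{CuZ} and \cite{ChZ}.

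The radial case is now settled. Pel\'aez and R\"atty\"a \cite{PR} proved that $I_\lambda=(1,\infty)$ if $\int_r^1\lambda\le C\int_{(1+r)/2}^1\lambda$. Li and Wang \cite{LW} proved that $I_\lambda=\{2\}$ for all other admissible radial weights, and in particular for the flat ones. R\"atty\"a and Wang \cite{RW} solved the radial two-weight problem. These unboundedness results come from testing against monomials, so they depend on rotation invariance.

\subsection{Outline and Results}
Our first theorem assumes neither symmetry nor regularity, and it needs flatness at only one point.

\begin{theorem}\label{A}
Let $\lambda$ be an admissible weight. If $\wB$ is bounded on $L^p(\lambda)$ for some $p\in(1,\frac43]\cup[4,\infty)$, then $K(z)\le C(1-|z|)^{-M}$ for some constants $C$ and $M$. Consequently, if $\lambda$ is flat at one point of $\partial\D$, then $I_\lambda\subset(\frac43,4)$.
\end{theorem}

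Smoothness shrinks the interval.

\begin{theorem}\label{B}
Let $\lambda$ be an admissible weight whose extension by zero is of class $C^m$ near $\partial\D$, where $m\ge1$. If $\lambda$ is flat at each point of a set of positive length, then $\wB$ is unbounded on $L^p(\lambda)$ for $p>2+\frac4m$. In particular, if the extension is $C^\infty$ near $\partial\D$, then $I_\lambda=\{2\}$.
\end{theorem}

So both the radial symmetry and the sign condition can be deleted from Zeytuncu's theorem. In view of \cite{LW} one might expect that smoothness can be deleted too. This is false, and Theorem \ref{A} is optimal.

\begin{theorem}\label{C}
Let $m\ge0$ be an integer, let $p_m=2+\frac2{m+1}$, and let $q_m$ be the conjugate exponent. There is a strictly positive $\lambda\in C^\infty(\D)$, whose extension by zero belongs to $C^m(\mathbb C)$, such that
\[
\lambda(z)\le\exp\Big(-\frac1{3(1-|z|)}\Big)\qquad\text{and}\qquad (q_m,p_m)\subset I_\lambda .
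\]
For $m=0$ this weight has $I_\lambda=(\frac43,4)$.
\end{theorem}

This answers the Problem for arbitrary weights, for continuous weights and for smooth weights. For $1\le m<\infty$ our results place the critical exponent between $2+\frac2{m+1}$ and $\min(4,2+\frac4m)$. We do not determine it exactly.

Section 2 contains a kernel inequality that replaces the monomial test. The three theorems are proved in Sections 3, 4 and 5. Section 6 records a consequence for domains in $\mathbb C^2$. We write $X\lesssim Y$ for $X\le CY$, and $X\approx Y$ if also $Y\lesssim X$.

\section{Estimates for the Weighted Bergman Kernel}

In this section $\lambda$ is admissible, $\mu(\D)=1$, and $\wB$ is bounded on $L^p(\lambda)$, where $p>2$. Let $q$ be the conjugate exponent. Implied constants depend only on $p$ and on the norm of $\wB$. Put $\varphi_z(w)=(w-z)/(1-\bar zw)$. The next lemma plays the role of Dostani\'c's reverse H\"older inequality for moments \cite{D09}.

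\begin{lemma}\label{reverse}
Let $f_0\in L^p_a(\lambda)$ and $f_1\in L^2_a(\lambda)$ satisfy $f_0(z)=f_1(z)=1$. Suppose that $|f_1-f_0|\le\frac12|f_0|$ on $D=\{|\varphi_z|<r\}$, where $0<r<1$. Then
\[
r^2\lesssim K(z)\|f_0\|_p\|f_1\|_q .
\]
\end{lemma}

\begin{proof}
Let $g_0=1_{\D\setminus D}f_0/\varphi_z$ and $g_1=g_0+(f_1-f_0)/\varphi_z$. The Schwarz lemma gives $|f_1-f_0|\le|f_0\varphi_z|/(2r)$ on $D$. Hence $|g_i|\le|f_i|/r$ on $\D$ for $i=0,1$. Since $g_1-g_0\in L^2_a(\lambda)$, the function $g=g_0-\wB g_0$ satisfies
\[
\|g\|_2^2=\langle g,g_1\rangle\lesssim r^{-2}\|f_0\|_p\|f_1\|_q .
\]
The function $\overline{\varphi_z}K_z$ is orthogonal to $L^2_a(\lambda)$, so
\[
\langle g,\overline{\varphi_z}K_z\rangle=\langle g_0,\overline{\varphi_z}K_z\rangle=1-\langle 1_Df_0,K_z\rangle .
\]
Thus $1\le K(z)^{1/2}(\|g\|_2+\|1_Df_0\|_2)$. Finally, $\|1_Df_0\|_2^2\le2\|f_0f_1\|_1\le2\|f_0\|_p\|f_1\|_q$.
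\end{proof}

We first deduce that $K_z\in L^p(\lambda)$. Let $0\ne f\in L^2_a(\lambda)$ and $R<1$. Let $z$ maximize $(R-|z|)^2|f(z)|$ over $|z|\le R$, and put $d=R-|z|$. Then $|f|\le4|f(z)|$ on $D(z,d/2)$, so $|f/f(z)-1|\le\frac12$ on $D(z,d/20)$. Lemma \ref{reverse}, with $f_0=1$ and $r=d/40$, gives $d^2|f(z)|\lesssim K(z)\|f\|_q$. Taking $f=\wB h$ with $h\in L^2(\lambda)$, we see that $\|K_w\|_p$ is locally bounded. Hence $w\mapsto\overline{K_w}$ is holomorphic with values in $L^p(\lambda)$.

Define
\[
a(z)=\|K_z\|_q,\qquad b(z)=\|K_z\|_p,
\]
\[
\Phi=\log(ab),\qquad \psi=\log(b/a),\qquad E=\Phi-\log K .
\]
The functions $\log a$, $\log b$ and $\log K$ are continuous and subharmonic. We have $1\le a\le K^{1/2}\le b$ and $E\ge0$. Projecting functions that almost attain these norms of $K_z$ in the dual pairing, we get $f_0\in L^p_a(\lambda)$ and $f_1\in L^2_a(\lambda)$ with
\begin{equation}\label{extremal}
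f_0(z)=f_1(z)=1,\qquad\|f_0\|_p\lesssim 1/a(z),\qquad\|f_1\|_q\lesssim1/b(z).
\end{equation}
They satisfy $|f_0|\lesssim a/a(z)$ and $|f_1|\lesssim b/b(z)$ on $\D$.

Let $\M$ denote the mean over the unit circle.

\begin{proposition}\label{key}
Let $\gamma$ be univalent near $\overline\D$, with $\gamma(\overline\D)\subset\D$ and $\gamma(0)=z$. Put
\[
J=\M(\Phi\circ\gamma)-\Phi(z),\qquad \omega=\min_{c\in\mathbb R}\M|\psi\circ\gamma-c|,\qquad L=1+\log\frac{1-|z|^2}{|\gamma'(0)|}.
\]
Then $\omega+E(z)\lesssim J+L$.
\end{proposition}

\begin{proof}
We begin with a variant of the Riesz--Thorin--Stein argument. Let $\sigma$ be a polynomial with $\sigma(0)=0$ such that $s=\operatorname{Re}\sigma$ satisfies $|s|\le1$ on $\overline\D$. With $f=K_z/\|K_z\|_2$ and $\theta=1-2/p$, set
\[
F(\zeta)=\int f|f|^{\theta\sigma(\zeta)}\overline{K_{\gamma(\zeta)}}\,d\mu .
\]
This function is holomorphic in $\D$ and continuous on $\overline\D$, and $F(0)^2=K(z)$. The function $|f|^{1+\theta s}$ has norm one in $L^{2/(1+\theta s)}(\lambda)$. Two applications of H\"older's inequality therefore give $|F|^2\le(a\circ\gamma)^{1-s}(b\circ\gamma)^{1+s}$. Hence
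\[
\log K(z)\le\M(\Phi\circ\gamma)+\M(s\cdot\psi\circ\gamma).
\]
By duality, the infimum of the last term over all such $s$ is $-\omega$. Thus
\begin{equation}\label{half}
\omega\le J+E(z).
\end{equation}

Next let $H_0,H_1$ be the holomorphic functions that vanish at $0$ and whose real parts differ by constants from the Poisson integrals of $\log a\circ\gamma$ and $\log b\circ\gamma$. Take $f_0,f_1$ from \eqref{extremal}. By subharmonicity, the functions $(f_i\circ\gamma)e^{-H_i}$ are bounded by $Ce^J$. They equal $1$ at the origin. The Schwarz integral formula gives $|H_1-H_0|\le4\omega|\zeta|$ for $|\zeta|\le\frac12$. It follows that $|f_1/f_0-1|\le\frac12$ on $\gamma(\{|\zeta|<\varepsilon\})$, where $\varepsilon=ce^{-J}/(1+\omega)$.

By Koebe's theorem this set contains $\{|\varphi_z|<r\}$ with $r\approx\varepsilon e^{-L}$. Lemma \ref{reverse} now yields
\[
E(z)\le C+2J+2L+2\log(1+\omega).
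\]
Combine this with \eqref{half}, absorb the logarithm, and note that $L\ge1$.
\end{proof}

\section{Proof of Theorem \ref{A}}

By duality and interpolation we may take $p=4$. We keep the normalization and the conventions of Section 2, and write $D_r=D(0,r)$. Put
\[
k_z=K_z/\|K_z\|_2,\qquad\Lambda(z)=\log\|k_z\|_4=\tfrac12(\psi(z)+E(z)).
\]
If $f\in L^4_a(\lambda)$, then $f^2\in L^2_a(\lambda)$, so $|f(z)|^2\le K(z)^{1/2}\|f\|_4^2$. This is where the exponent $4$ enters. By \eqref{extremal} we get $a^4\lesssim K$. Since $K\le ab$, we have $4\Lambda-\Phi=\log(b^3/aK^2)\ge\log(K/a^4)$. Therefore
\begin{equation}\label{square}
\log K\le\Phi\le4\Lambda+C.
\end{equation}

\begin{proposition}\label{local}
There is a number $\ell_*$ such that $\log K(0)\le4\ell_*+C$, and $|\Lambda-\ell_*|\le C$ on a set that occupies at least nine tenths of the area of $D_{1/8}$.
\end{proposition}

\begin{proof}
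Let $\ell$ be the mean of $\Lambda$ over $D_{1/2}$, and set
\[
N=\max\Big(1,\ 4\ell-\sup_{D_{1/2}}\log K\Big),\qquad X(r)=\int_{D_r}(|\Lambda-\ell|+E)\,dA.
\]
Fix $z_0\in\overline{D_{1/2}}$ with $\log K(z_0)\ge4\ell-N$.

\medskip
\noindent\textit{Step One.} We show that $X(2/3)\lesssim N^{2/3}$.

Let $\frac23\le r<R\le\frac34$ and $d=R-r$. By \eqref{square} and subharmonicity, $\Phi\le4\ell+Cd^{-2}(1+X(R))$ on $D_{R-d/4}$. The Poisson--Jensen formula at $z_0$ then bounds the Riesz mass $Y$ of $\Phi$ in $D_{r+d/2}$:
\[
Y\lesssim d^{-3}(N+X(R)).
\]
For $0<h\le d/4$ and $z\in D_r$, apply Proposition \ref{key} with $\gamma(\zeta)=z+h\zeta$. Jensen's formula gives $\int_{D_r}J\,dA\lesssim h^2Y$, so
\[
\int_{D_r}(\omega+E)\,dA\lesssim h^2Y+h^{-1}.
\]
Let $\psi_h(z)$ be the area mean of $\psi$ over $D(z,h)$. Then $|\nabla\psi_h|\le2\omega/h$. Also $|\psi_h-\psi|\le J$, because $\log a$ and $\log b$ are subharmonic. The Poincar\'e inequality and the identity $2\Lambda=\psi+E$ give $X(r)\lesssim hY+h^{-2}$.

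Choosing $h=cd^3N^{-1/3}$ with $c$ small, we obtain
\[
X(r)\le\tfrac12X(R)+Cd^{-6}N^{2/3}.
\]
Iterate this from $r=\frac23$ with increments $d_n=\frac1{240}(\frac{19}{20})^n$. Since $X(3/4)<\infty$ and $(\frac{20}{19})^6<2$, the claim follows.

In particular $\log K\le4\ell+CN^{2/3}$ on $D_{3/5}$. If $N\le N_0$, where $N_0$ is a large constant, then $\ell_*=\ell$ has the required properties. From now on assume $N>N_0$. Then
\begin{equation}\label{deficit}
K\le e^{4\ell-N}\quad\text{on }D_{1/2}.
\end{equation}

\noindent\textit{Step Two.} A set of good points.

Apply the weak Harnack inequality at $z_0$ to $4\ell+CN^{2/3}-\log K$, which is non-negative and superharmonic on $D_{3/5}$. It gives $\int_{D_{1/2}}|\log K-4\ell|\,dA\lesssim N$. Since $\log b=\Lambda+\frac12\log K$, we also have $\int_{D_{1/2}}|\log b-3\ell|\,dA\lesssim N$.

Let $u$ be $\log K$ or $\log b$. Its Riesz measure $\nu$ satisfies $\nu(D_{2/5})\lesssim N$, and the Riesz decomposition gives
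\[
u(w')-u(w)\lesssim|w'-w|\Big(N+\int_{D_{2/5}}\frac{d\nu(\xi)}{|w-\xi|}\Big),\qquad w,w'\in D_{1/4}.
\]
By Chebyshev's inequality there is a set $S\subset D_{1/8}$, with at least nine tenths of its area, such that every $w\in S$ satisfies
\[
|\Lambda(w)-\ell|+E(w)\lesssim N^{2/3},\qquad\sup_{D(w,1/N)}K\lesssim K(w),\qquad\sup_{D(w,1/N)}b\lesssim b(w).
\]

\noindent\textit{Step Three.} We show that $\Lambda(w)\le\Lambda(z)+C$ for $z,w\in S$.

We use Cauchy transforms of an annihilating measure, a standard tool in the study of bounded point evaluations (see \cite{T}). Write $k=k_z$ and $k'=1_{D_{1/2}}k$. Since $|k|^2\le K$, \eqref{deficit} gives $\|k'\|_4^4\le e^{4\ell-N}$. Hence, for $N_0$ large,
\[
\|k'\|_4\le e^{-N/5}\|k\|_4,\qquad\|k'\|_2^2\le\|k'\|_4\|k\|_{4/3}\le e^{-N/5+E(z)}\le e^{-N/6}.
\]
Take $F\in L^2_a(\lambda)$ with $F(w)=1$ and $\|F\|_{4/3}\lesssim1/b(w)$. Then $|F|\lesssim1$ on $D(w,1/N)$, so $|F|\ge\frac12$ on $D(w,c/N)$. For $w'$ in the latter disc and $H\in\{k,F\}$, consider
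\[
T_H=\int H(\xi)\,\frac{\xi-z}{\xi-w'}\,\overline{k(\xi)}\,d\mu(\xi).
\]
The mean of $|\xi-w'|^{-1}$ over such $w'$ is $O(N)$. So we can choose $w'$ for which both integrals converge absolutely and their parts over $D_{1/2}$ are $O(N\|Hk'\|_1)$. Outside $D_{1/2}$ we have $|\frac{\xi-z}{\xi-w'}-1|\le\frac34$. Consequently
\[
|T_k|\ge\tfrac15,\qquad|T_F|\lesssim\|F\|_{4/3}\|k\|_4 .
\]
The function $(\xi-z)\big(F(w')k(\xi)-k(w')F(\xi)\big)/(\xi-w')$ lies in $L^2_a(\lambda)$ and vanishes at $z$. It is therefore orthogonal to $k$, which means that $F(w')T_k=k(w')T_F$. Thus
\[
1\lesssim K(w')^{1/2}\|k\|_4/b(w)\lesssim e^{\Lambda(z)-\Lambda(w)}.
\]

Let $\ell_*$ be the value of $\Lambda$ at any point of $S$. Then $|\Lambda-\ell_*|\le C$ on $S$, and $\log K(0)\le4\ell-N\le4\ell_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The image of $\mu$ under $\varphi_z$ is given by an admissible weight whose projection has the same norm. Its functions $K$ and $\Lambda$ are the old ones composed with $\varphi_z^{-1}$. Proposition \ref{local} thus gives a number $\ell_*(z)$ and a set $S_z$ such that $\log K(z)\le4\ell_*(z)+C$ and $|\Lambda-\ell_*(z)|\le C$ on $S_z$, where $\varphi_z(S_z)$ occupies at least nine tenths of $D_{1/8}$.

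If $|\varphi_z(z')|$ is less than a small absolute constant, then $S_z$ meets $S_{z'}$, so $|\ell_*(z)-\ell_*(z')|\le2C$. A point $z$ is reached from $0$ in $O(\log\frac2{1-|z|})$ such steps. This proves the bound on $K$. The last assertion follows from \eqref{flat}.
\end{proof}

\section{Proof of Theorem \ref{B}}

Suppose that $\wB$ is bounded for some $p>2+4/m$. We use the notation of Section 2, but constants may now depend on $\lambda$.

\medskip
\noindent\textit{Step One.} We show that $\Phi\lesssim\psi+1$.

Let $w$ be close to $\partial\D$ with $\lambda(w)>0$, and put $\rho=c\lambda(w)^{1/m}$ with $c$ small. Taylor's theorem gives $\lambda(w)\lesssim(1-|w|)^m$, so $D(w,\rho)\subset\D$. Fix $0<\tau<1$ and a radius of $D(w,\rho)$. Suppose that $\lambda\le\tau\lambda(w)$ on a part of this radius of length $\varepsilon\rho>0$. That part contains $m$ points at mutual distances at least $\varepsilon\rho/m$. Lagrange interpolation at these points gives
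\[
\lambda(w)\le C\varepsilon^{1-m}\tau\lambda(w)+C\rho^m .
\]
The last term is at most $\lambda(w)/2$, so $\varepsilon\lesssim\tau^{1/m}$. It follows that the mean of $\log\lambda$ over $D(w,\rho)$ is at least $\log\lambda(w)-C$.

Let $f\in L^p_a(\lambda)$ with $\|f\|_p=1$. Subharmonicity of $\log|f|$ and Jensen's inequality give $|f(w)|^p\lambda(w)\lesssim\rho^{-2}$. So near $\partial\D$ we have
\[
\lambda\lesssim e^{-\phi},\qquad\text{where}\quad\phi=\alpha\log(1+|f|^2),\quad\alpha=\frac{pm}{2m+4}>1.
\]
The Ohsawa--Takegoshi theorem \cite{OT} provides, for any subharmonic $\phi$ on $\D$ and any $z$ with $\phi(z)>-\infty$, a holomorphic $F$ with $F(z)=1$ and $\int_\D|F|^2e^{-\phi}dA\le Ce^{-\phi(z)}$, where $C$ is absolute. By admissibility our $\phi$ is locally bounded independently of $f$. Hence $\|F\|_2^2\lesssim e^{-\phi(z)}$, and $|f(z)|^{2\alpha}\lesssim K(z)$. By \eqref{extremal}, $a^\alpha\lesssim K^{1/2}\le b$. This proves the claim.

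\medskip
\noindent\textit{Step Two.} An inequality for circular means.

Let $\bar\Phi(x)$ and $\bar\psi(x)$ be the means of $\Phi$ and $\psi$ over $|z|=e^x$. They are the sum and the difference of two non-negative, non-decreasing convex functions. So, with right derivatives, for $|y|\le h$ we have
\begin{align*}
|\bar\psi(x+y)-\bar\psi(x)-y\bar\psi'(x)|&\le\bar\Phi(x+y)-\bar\Phi(x)-y\bar\Phi'(x)\\
&\le h\big(\bar\Phi'(x+h)-\bar\Phi'(x-h)\big).
\end{align*}
Let $-1\le x<0$ and $0<h\le|x|/2$. Apply Proposition \ref{key} with $\gamma(\zeta)=ze^{h\zeta}$, use $\omega\ge\M(\operatorname{Re}\zeta\cdot\psi\circ\gamma)$, and average over $|z|=e^x$. The result is
\begin{equation}\label{ode}
\bar\psi'(x)\le C_0\Big(\bar\Phi'(x+h)-\bar\Phi'(x-h)+\frac1h\log\frac{|x|}h\Big).
\end{equation}

\noindent\textit{Step Three.} Integration.

Let $\eta>0$ be small, and let $-\frac14\le u<v<0$ with $v-u\le\eta|v|$. Put $y=(u+v)/2$. Integrate \eqref{ode} over $[-1,y]$ with $h=\frac12(v-u)+\eta(y-x)$. We get
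\[
\bar\psi(y)\le C_0\Big(\frac{\bar\Phi(v)}{1-\eta}-\frac{\bar\Phi(u)}{1+\eta}\Big)+C_\eta R,\qquad R=\log\frac1{|u|}+\log^2\frac{|u|}{v-u}.
\]
By Step One, $\bar\psi(y)\ge c\bar\Phi(u)-C$. Fixing $\eta$ small enough, we find $\kappa<1$ such that
\[
\bar\Phi(u)\le\kappa\bar\Phi(v)+CR.
\]
Apply this to consecutive terms of the sequence $u_0=u$, $u_{n+1}=u_n+\eta2^{-n-2}|u|$. The sequence stays below $u/2$, so $\kappa^n\bar\Phi(u_n)\to0$. Hence
\[
\bar\Phi(u)\lesssim\sum_{n\ge0}\kappa^n\Big(\log\frac1{|u|}+n^2\Big)\lesssim\log\frac1{|u|}.
\]
Since $0\le\log K\le\Phi$, Fatou's lemma shows that \eqref{flat} can hold only on a set of length zero. This contradiction proves the first assertion. If the extension by zero is $C^\infty$, then $\lambda$ is flat at every boundary point and $m$ is arbitrary. \qed

\section{Proof of Theorem \ref{C}}

The weight will be concentrated on tiny annuli around the zeros of an infinite product $G$. After division by $G$, its Bergman space will be a compact perturbation of the sum of a radial model space and a space of principal parts. The purpose of the auxiliary zeros is to keep all other holomorphic functions out of $L^2_a(\lambda)$. The poles are what produce the interval $(\frac43,4)$, as they do on the Hartogs triangle \cite{CZ}.

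The notation of this section is independent of the previous ones. Put
\[
\theta=\frac{m+1}2,\qquad\delta=\frac1{2m+4},\qquad\text{so that}\quad p_m=\frac{m+2}\theta,\quad q_m=\frac{m+2}{\theta+1}.
\]
We use the radial coordinate $t=-1/\log|z|$ and write $r_t=e^{-1/t}$. Fix a large integer $j_0$. The estimates of Steps One and Two are uniform in $j_0$, and $o(\cdot)$ refers to $s\to\infty$.

\medskip
\noindent\textit{Step One.} The parameters.

To certain $s\in\frac12\mathbb Z$, $s\ge j_0$, called \textit{rings}, we attach positive integers $k_s$ and $N_s$. They are chosen recursively in terms of
\[
v(t)=t^2+\sum_{s<t}k_sN_s\Big(\frac1s-\frac1t\Big).
\]
Every integer $s\ge j_0$ is a \textit{main ring}, with
\[
N_s=\lceil s^{5/2}\rceil,\qquad k_s=\lceil v(s)/(\delta s)\rceil .
\]
The \textit{auxiliary rings} come in finite chains. Let $T'$ be the end of the previous chain, with $T'=j_0$ at the start. Let $J$ be the first integer with $J\ge2T'$ and $\log v(J+\frac12)\le J^{4/5}$. For $s=J+\frac12,J+\frac32,\dots$ put
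\[
k_{J+1/2}=\lfloor v(J+\tfrac12)/J^{9/4}\rfloor,\qquad k_{s+1}=\lfloor2k_s/3\rfloor,\qquad N_s=\lceil s^3v(s)/k_s\rceil,
\]
as long as $k_s\ge1$. The first such $s$ with $k_s=0$ is the \textit{end} $T$ of the chain. It is not a ring.

\begin{lemma}\label{param}
There are infinitely many chains. For $s\in\frac12\mathbb Z$, $s\ge j_0$, we have $v(s+\frac12)\lesssim sv(s)$ and $\log v(s)=O(s^{9/10})$. Every ring satisfies $k_s\le v(s)$ and $s^{5/2}\le N_s\le e^{o(s)}$. Every chain satisfies $T\le2J$, $v(J)\gtrsim J^{7/2}$ and $k_{T-1}=1$, and its rings satisfy $v(s)/k_s\ge J^{9/4}$ and
\begin{equation}\label{gain}
N_s\Big(\frac1s-\frac1{s+1}\Big)=(1+O(s^{-1/2}))\frac{v(s+1)}{k_s}.
\end{equation}
\end{lemma}

\begin{proof}
The term $t^2$ and the rings below $s$ contribute at most $3v(s)$ to $v(s+1)$. Main rings have $k_sN_s\lesssim s^{3/2}v(s)$, and auxiliary rings have $k_sN_s=(1+O(1/s))s^3v(s)$. These facts give $v(s+\frac12)\lesssim sv(s)$ and \eqref{gain}.

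For integers $j$ put $D_j=\sum_{s\le j}k_sN_s/(j^2+j)$, so that $D_j\lesssim v(j)$. If $j+\frac12$ is not a ring, then
\[
v(j+1)=v(j)+D_j+2j+1,\qquad D_{j+1}\le D_j+Cj^{-1/2}v(j+1).
\]
In such a step $v(j)+j^{1/4}D_j$ grows by a factor at most $1+Cj^{-1/4}$. Hence $\log v(t)\le\log v(T')+O(t^{3/4})$ until the next chain starts. In particular $J$ exists.

The main rings in $[J/2,J]$ have $k_s\ge s$, which gives $v(J)\gtrsim J^{7/2}$. So the chain is not empty. It has $O(J^{4/5})$ rings, and along it $\log v=O(J^{4/5}\log J)$. The remaining assertions follow from the definitions.
\end{proof}

\noindent\textit{Step Two.} The weight.

Put
\[
Q_s(z)=1-(z/r_s)^{N_s},\qquad G=\prod_sQ_s^{k_s}.
\]
The product converges locally uniformly in $\D$. Let $s\in\frac12\mathbb Z$, $s\ge j_0$, and $|t-s|\le\frac14$. For a ring $s'\ne s$,
\begin{equation}\label{factor}
\log|Q_{s'}(z)|=N_{s'}\Big(\frac1{s'}-\frac1t\Big)_++O(\varepsilon_{s'}),\qquad\varepsilon_{s'}=e^{-c(s')^{3/2}|s-s'|/s}.
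\end{equation}
We have $\sum\varepsilon_{s'}=O(1)$ and $\sum k_{s'}\varepsilon_{s'}=O(v(s)/s^2)$. For the second sum, use $k_{s'}\le e^{o(s')}$ when $s'<s/2$, use $k_{s'}\le v(s)$ when $s/2\le s'<s$, and use $k_{s'}\le v(s)(Cs')^{2(s'-s)}$ when $s'>s$.

Hence on the circle $t=s$ of a ring,
\[
\log|G/Q_s^{k_s}|=v(s)-s^2+O(v(s)/s^2).
\]
The left side is harmonic and $O(v(s))$ for $|t-s|\le\frac14$, so its gradient is at most $e^{o(s)}$ for $|t-s|\le\frac18$. Near the end $T$ of a chain we similarly get
\begin{equation}\label{end}
\log|G|=(1+O(1/T))v(T)\qquad\text{for }|t-T|\le1/T.
\end{equation}

Let $a$ be a zero of $Q_s$, and let $G_a(z-a)^{k_s}$ be the leading term of $G$ at $a$. Define $\rho_a>0$, $A_a=|G_a|\rho_a^{k_s}$ and $c_a$ by
\begin{align*}
A_ae^{s^2}&=1,&c_a&=e^{-s}/N_s&&\text{on main rings},\\
A_ae^{s^2}&=\rho_a^{-\theta},&c_a&=e^{-s}\rho_a^{m+2}&&\text{on auxiliary rings}.
\end{align*}
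The preceding estimates give
\begin{equation}\label{rho}
\log\frac1{\rho_a}=\begin{cases}(1+o(1))\,\delta s&\text{on main rings},\\(1+o(1))\,v(s)/(k_s+\theta)\gtrsim s^{9/4}&\text{on auxiliary rings}.\end{cases}
\end{equation}
So for $j_0$ large the discs $D(a,2\rho_a)$ are disjoint, and on the annulus
\[
I_a=\Big\{\Big(1-\frac1{2k_s}\Big)\rho_a\le|z-a|\le\rho_a\Big\}
\]
we have $|G|\approx A_a$ and $t^2=s^2+O(1)$.

Let $\tau_a$ be a smooth probability density supported in $I_a$, radial about $a$, whose derivatives of order $i$ are $O(k_s^{i+1}\rho_a^{-i-2})$. Let $0\le\chi\le1$ be smooth, supported in $[-1,1]$, and equal to $1$ on $[-\frac12,\frac12]$. Our weight is $\lambda=\lambda_1+\lambda_2+\lambda_3$, where
\[
\lambda_1=\sum_ac_a\frac{A_a^2}{|G|^2}\tau_a,\qquad\lambda_2=\sum_T\chi(T(t-T))\,e^{-(4-T^{-1/4})v(T)},
\]
and $\lambda_3$ is a very small positive smooth function chosen in Step Four.

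On $I_a$ the derivatives of $\lambda_1$ of order at most $m$ are bounded by $e^{o(s)}c_a\rho_a^{-m-2}\lesssim e^{-t/3}$. The same bound $e^{-t/3}$ holds for $\lambda_2$, and we require it of $\lambda_3$. Since $t\ge\frac1{1-|z|}-1$, a constant multiple of $\lambda$ has the decay and the regularity stated in the theorem.

\medskip
\noindent\textit{Step Three.} The model space.

From now on constants may depend on $j_0$ and $p$. Let $\sigma_t$ be normalized arc length on $|z|=r_t$, and put
\[
\sigma=\sum_{j\ge j_0}e^{-j}\sigma_j,\qquad\tau=\sum_ac_a\tau_a\,dA,
\]
where $j$ runs over the integers. Both measures are finite. Let $Y_p$ be the space of holomorphic $g$ on $\D$ with $\|g\|=\|e^{-t^2}g\|_{L^p(\sigma)}<\infty$. Let $Z_p$ consist of the $u\in L^p(\tau)$ whose restriction $u_a$ to each $I_a$ is a linear combination of $(z-a)^{-i}$, $1\le i\le k_s$. Put $X_p=Y_p\oplus Z_p$.

With $n_s=\lceil2s^3\rceil$, a computation gives
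\begin{equation}\label{gauge}
e^{s^2}|z/r_s|^{n_s}\approx\exp\big(t^2-(t-s)^2(1+2s/t)\big),\qquad t\ge1.
\end{equation}
On $j\le t\le j+1$ the function $t^2$ differs by $O(1)$ from an affine function of $\log|z|$. By Hardy's convexity theorem, $e^{-t^2}\|g\|_{L^p(\sigma_t)}$ is therefore controlled there by its values at $j$ and $j+1$. Apply the sub-mean value inequality to $|gz^{-n_j}|^p$, first on discs of radius $c/j^2$, and then on the disjoint discs of radius $c/N_j$ about the zeros of $Q_j$. This gives
\begin{equation}\label{point}
|g(z)|\lesssim t^2e^{t^2+t/p}\|g\|\quad(t\ge1),\qquad\|Vg\|_{L^p(\tau)}\lesssim\|g\|.
\end{equation}
Here $Vg$ equals the constant $A_ag(a)$ on $I_a$ for main rings, and vanishes on auxiliary rings. In particular we may regard $X_p$ as a closed subspace of $L^p(\sigma)\oplus L^p(\tau)$.

\begin{lemma}\label{dual}
Let $1<p<\infty$, with conjugate exponent $q$. The inner product of $X_2$ identifies $X_p$ with the conjugate dual of $X_q$.
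\end{lemma}

\begin{proof}
Truncation and Fej\'er means show that $X_2\cap X_p$ is dense in $X_p$. So it suffices to show that the orthogonal projection onto $X_2$ is bounded on $L^p(\sigma)\oplus L^p(\tau)$ for every $p$.

Suppose that a Fourier multiplier is positive and log-concave on an interval of integers, and zero elsewhere. By summation by parts and the theorem of M.~Riesz, its norm on $L^p$ of the circle is at most $C_p$ times its supremum. This device is also used in \cite{RW}.

The projection onto $Y_2$ acts from circle $j$ to circle $i$ by the log-concave multiplier
\[
\frac{e^{-i^2-j^2-j}(r_ir_j)^n}{\sum_le^{-l-2l^2}r_l^{2n}},\qquad n\ge0.
\]
The denominator is at least the geometric mean of its terms with indices $l=\lfloor\frac{i+j}2\rfloor$ and $l'=\lceil\frac{i+j}2\rceil$. Since $r_lr_{l'}\ge r_ir_j$, the multiplier is $O(e^{-(i-j)^2/2+(i-j)/2})$. Young's inequality gives boundedness on $L^p(\sigma)$.

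On $I_a$, the projection onto $Z_2$ acts between the circles of radii $r$ and $r'$ about $a$ by the multiplier $(rr')^{-i}/\int|z-a|^{-2i}\tau_a\,dA$ at frequency $-i$, for $1\le i\le k_s$. It is log-concave and uniformly bounded. Minkowski's inequality finishes the proof.
\end{proof}

We also need to compare $\langle Vg,Vg'\rangle_\tau$ with $\langle g,g'\rangle_{Y_2}$. Their terms on the main ring $j$ differ by
\[
e_j=e^{-j-2j^2}\Big(\frac1{N_j}\sum_{Q_j(a)=0}\phi(a)-\int\phi\,d\sigma_j\Big),\qquad\phi(z)=g(z)\overline{g'(r_j^2/\bar z)}.
\]
(In this section primes do not denote derivatives, except in $U'$ below.) Suppose that $|g|\le t^4e^{t^2+t/p}$ and $|g'|\le t^4e^{t^2+t/q}$ for $t\ge1$. Then $|\phi|\lesssim j^8e^{2j^2+j}$ on the annulus $|\log|z/r_j||\le1/(2j^2)$. Only the Laurent coefficients of $\phi$ at non-zero multiples of $N_j$ contribute to $e_j$. Cauchy's estimates give
\begin{equation}\label{alias}
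|e_j|\lesssim j^8e^{-\sqrt j/2}.
\end{equation}

\noindent\textit{Step Four.} Embedding the model space.

Let $q_m<p<p_m$ and $u\in Z_p$. Let $\tilde u_a$ be $z^{n_s}$ times the principal part of $z^{-n_s}u_a$ at $a$. Thus
\[
\tilde u_a(z)=\frac1{2\pi i}\oint_{|\zeta-a|=r}\Big(\frac z\zeta\Big)^{n_s}\frac{u_a(\zeta)}{z-\zeta}\,d\zeta,\qquad|z-a|>r.
\]
The same integral with $(z/\zeta)^{n_s}-1$ in place of $(z/\zeta)^{n_s}$ represents the polynomial $\tilde u_a-u_a$ everywhere. Average over $r$ with respect to $\tau_a$, and use $\|u_a\|_{L^1(\tau_a)}\le c_a^{-1/p}\|u\|$. This gives
\begin{align*}
|\tilde u_a(z)|&\lesssim\rho_ac_a^{-1/p}\frac{|z/a|^{n_s}}{|z-a|}\|u\|&&\text{for }|z-a|\ge2\rho_a,\\
|\tilde u_a-u_a|&\lesssim n_s\rho_ac_a^{-1/p}\|u\|&&\text{on }I_a.
\end{align*}
Since $p>q_m$, we have $1+\theta-(m+2)/p>0$. So \eqref{rho} shows that on rings of both kinds
\[
\rho_ac_a^{-1/p}A_a^{-1}\lesssim e^{s^2+s/p-\delta s+o(s)}.
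\]

Let $\mathcal E$ be the union of all $I_a$, the annuli $|t-T|\le1/T$, and the circles $t=j+\frac14$. Points of $\mathcal E\setminus I_a$ lie at distance at least $e^{-o(s)}$ from $a$. Summing with the help of \eqref{gauge}, we find that $Ru=\sum_aA_a^{-1}(\tilde u_a-1_{I_a}u_a)$ satisfies
\begin{equation}\label{rem}
|Ru|\lesssim e^{t^2+t/p-\delta t/2}\|u\|\qquad\text{on }\mathcal E.
\end{equation}

For $x=(g,u)\in X_p$ define
\[
Sx=G\Big(g+\sum_aA_a^{-1}\tilde u_a\Big).
\]
Each $G\tilde u_a$ is holomorphic, and the series converges uniformly on each circle $t=j+\frac14$. So $Sx$ is holomorphic. The principal parts of $Sx/G$ determine $u$, so $S$ is injective. By \eqref{point}, \eqref{rem} and the maximum principle, $|Sx|\le C_p\Theta\|x\|$ for a locally bounded function $\Theta\ge1$ that does not depend on $p$. We now fix $\lambda_3$ so small that $\int\Theta^4\lambda_3\,dA<\infty$.

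\begin{lemma}\label{gram}
For $q_m<p<p_m$ the map $S:X_p\to L^p_a(\lambda)$ is bounded. Moreover, $\langle Sx,Sx'\rangle_\lambda-\langle x,x'\rangle_{X_2}$ is a compact form on $X_p\times X_q$.
\end{lemma}

\begin{proof}
By Montel's theorem and dominated convergence, $S$ is compact into $L^p(\lambda_3)$. By \eqref{end}, \eqref{point} and \eqref{rem}, the annulus at $T$ contributes at most $e^{(p-4+o(1))v(T)}\|x\|^p$ to $\int|Sx|^p\lambda_2\,dA$. Since $p<4$, $S$ is also compact into $L^p(\lambda_2)$.

Multiplication by $A_a/G$ on each $I_a$ is an isomorphism of $L^p(\lambda_1)$ onto $L^p(\tau)$ that preserves the inner product. It sends $Sx$ to $u+Vg+\mathcal Rx$, where
\[
\mathcal Rx=A_a(g+Ru)-Vg\qquad\text{on }I_a.
\]
On a main ring, which has $\tau$-mass $e^{-s}$, Cauchy's estimate together with \eqref{point}, \eqref{rho} and \eqref{rem} gives $|\mathcal Rx|\lesssim e^{s/p-\delta s/2}\|x\|$. On an auxiliary ring, $|\mathcal Rx|\lesssim s^2e^{s/p}\rho_a^{-\theta}\|x\|$. Such a ring contributes at most $Cs^{2p}\sum_a\rho_a^{m+2-\theta p}\|x\|^p$ to $\int|\mathcal Rx|^pd\tau$, and $m+2-\theta p>0$ because $p<p_m$.

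So the part of $\mathcal R$ on ring $s$ has norm $O(e^{-cs})$. Each part is compact by Montel's theorem, and hence $\mathcal R$ is compact.

Finally, $\langle u,Vg'\rangle_\tau=\langle Vg,u'\rangle_\tau=0$, because negative powers of $z-a$ have mean zero for $\tau_a$. By \eqref{point} and \eqref{alias}, the form $\langle Vg,Vg'\rangle_\tau-\langle g,g'\rangle_{Y_2}$ is a norm convergent sum of compact forms.
\end{proof}

\noindent\textit{Step Five.} We show that $S(X_2)=L^2_a(\lambda)$.

Let $F\in L^2_a(\lambda)$, and let $u_a$ be the principal part of $A_aF/G$ at $a$. The powers of $z-a$ are orthogonal for $\tau_a$, so $u\in Z_2$. Then $F-S(0,u)=Gg$ with $g$ holomorphic in $\D$, and we may assume $\|Gg\|_2\le1$. We must prove that $g\in Y_2$.

The mean value property gives $\sum_ac_aA_a^2|g(a)|^2\le1$. Hence $\|Vg\|_{L^2(\tau)}\le1$ and
\begin{equation}\label{samples}
|g(a)|\le\begin{cases}e^{s^2+s/2}N_s^{1/2}&\text{on main rings},\\e^{s^2+s/2}\rho_a^{-1/2}&\text{on auxiliary rings}.\end{cases}
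\end{equation}
By \eqref{end} and the definition of $\lambda_2$, each annulus $|t-T|\le1/(2T)$ contains a circle $\Gamma$, centered at $0$, with
\begin{equation}\label{Gamma}
\int_\Gamma|g|\,|d\zeta|\le\exp\big((1-\tfrac12T^{-1/4}+O(1/T))\,v(T)\big).
\end{equation}

Put $M_j=e^{-j^2}\max_{t=j}|g|$. Fix a large integer $j$ and a point $z$ with $|z|=r_j$ and $Q_j(z)\ne0$. Take a chain with $J\ge2j$. Let $U$ be the product of the $Q_s$, each to the first power, over the main rings in $[j,J]$ and the rings of this chain. Let $W(t)=\sum N_s(1/s-1/t)_+$, summed over the same rings. By \eqref{factor} we have $|U|\approx e^W$ on the circle $t=j-1$ and on $\Gamma$. Also $|U(z)|\approx|Q_j(z)|\le2$, and $|U'(a)|\approx N_se^{W(s)}$ at the zeros of $U$.

Apply the residue theorem, between the circle $t=j-1$ and $\Gamma$, to
\[
\zeta\mapsto e^{-j^2}\frac{g(\zeta)}{\zeta-z}\,\frac{U(z)}{U(\zeta)}\Big(\frac z\zeta\Big)^{n_j-\lfloor N_j/2\rfloor}.
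\]
The residue at $z$ is $e^{-j^2}g(z)$. We bound the other terms using \eqref{gauge} and \eqref{samples}.
\begin{enumerate}
\item The inner circle contributes $O(j^2e^{-c\sqrt j}M_{j-1})$.

\item On ring $j$ we have $|U(z)|\lesssim|U'(a)(z-a)|$. This ring contributes $O(N_j^{3/2}e^{j/2})$.

\item A main ring $i\in(j,J]$ contributes $O(j^2N_i^{1/2}e^{i/2+3(i-j)^2-W(i)/2})$. Since $W(i)\gtrsim\sqrt j\,(i-j)^2$, the sum over $i$ is $O(j^4e^{j/2})$.

\item A ring $s$ of the chain contributes at most $C_je^{s^2+s-W(s)}\max_a\rho_a^{-1/2}$. On the first ring, $W(s)\gtrsim J^{5/2}$, while $\log(1/\rho_a)\lesssim J^{9/4}$. On the later rings $k_{s-1}\ge2$, so $2k_s+2\theta\ge2k_s+1\ge\frac76k_{s-1}$. Then \eqref{gain} and \eqref{rho} give
\[
W(s)-\tfrac12\log\frac1{\rho_a}\ge\big(\tfrac17-o(1)\big)\frac{v(s)}{k_{s-1}}\gtrsim J^{9/4}.
\]
As $s\le2J$, the total contribution of the chain tends to $0$ as $J\to\infty$.

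\item Since $k_{T-1}=1$, \eqref{gain} gives $W\ge(1-O(T^{-1/2}))v(T)$ on $\Gamma$. By \eqref{Gamma}, the contribution of $\Gamma$ also tends to $0$.
\end{enumerate}
Letting $J\to\infty$, we obtain $M_j\lesssim j^4e^{j/2}+j^2e^{-c\sqrt j}M_{j-1}$. By induction $M_j\lesssim j^4e^{j/2}$. The three circles theorem then gives $|g|\lesssim t^4e^{t^2+t/2}$ for $t\ge1$. So \eqref{alias} applies with $g'=g$ and $p=2$, and
\[
\|g\|_{Y_2}^2\le\|Vg\|_{L^2(\tau)}^2+\sum_j|e_j|<\infty.
\]

\noindent\textit{Step Six.} Conclusion.

Let $2\le p<p_m$. By Lemmas \ref{dual} and \ref{gram} there is an operator $\mathcal T$ on $X_p$, with $\mathcal T-I$ compact, such that
\[
\langle\mathcal Tx,x'\rangle_{X_2}=\langle Sx,Sx'\rangle_\lambda\qquad\text{for }x\in X_p,\ x'\in X_q.
\]
Since $X_p\subset X_2\subset X_q$, we may take $x'=x$, and we see that $\mathcal T$ is injective. By the Fredholm alternative it is invertible.

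Given $h\in L^p(\lambda)$, we can therefore find $x\in X_p$ with $\|x\|\lesssim\|h\|_p$ and $\langle Sx,Sx'\rangle_\lambda=\langle h,Sx'\rangle_\lambda$ for all $x'\in X_q$. By Step Five, $Sx=\wB h$. Hence $\|\wB h\|_p\lesssim\|h\|_p$. Duality gives $(q_m,p_m)\subset I_\lambda$. For $m=0$ the reverse inclusion follows from Theorem \ref{A}. \qed

\section{Hartogs Domains with Irregular Projections}

Let $\lambda$ be positive, continuous and bounded on $\D$, and put
\[
\Omega_\lambda=\{(z,w)\in\D\times\mathbb C:\ |w|^2<\lambda(z)\}.
\]
It is proved in \cite[Section 4]{Z} that if $\wB$ is unbounded on $L^p(\lambda)$, then the ordinary Bergman projection of $\Omega_\lambda$ is unbounded on $L^p(\Omega_\lambda)$. Theorems \ref{A} and \ref{B} thus extend the Reinhardt examples of \cite{Z} to domains with no symmetry in $z$.

\begin{corollary}
If $\lambda$ is flat at one boundary point, then the Bergman projection of $\Omega_\lambda$ is unbounded on $L^p(\Omega_\lambda)$ for $p\in(1,\frac43]\cup[4,\infty)$. If the extension of $\lambda$ by zero is $C^\infty$ near $\partial\D$, then it is bounded only for $p=2$.
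\end{corollary}

\end{document}
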